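\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}
\title{A Duffin--Schaeffer theorem for prime numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By Khintchine's theorem, if $\psi$ is non-increasing, the inequality
\[
|q\alpha-a|<\psi(q)
\]
has infinitely many integer solutions for almost all $\alpha$ precisely when
$\sum\psi(q)$ diverges. Duffin and Schaeffer \cite{DS} showed that this fails
for general $\psi$. They conjectured that for reduced fractions and arbitrary
$\psi$ the deciding series is $\sum\psi(q)\varphi(q)/q$, and this was proved by
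Koukoulopoulos and Maynard \cite{KM}. Since $\psi$ may vanish anywhere, their
theorem allows any restriction on the denominators. It does not allow us to
confine the numerators to a thin set. For prime numerators the basic result is
due to G. Harman \cite{Ha1}.

\begin{Theo}[Harman]\label{Harman}
Let $\psi$ be positive and non-increasing. For almost all $\alpha>0$ the
inequality $|q\alpha-p|<\psi(q)$ has infinitely many solutions in primes $p,q$
if $\sum_{n\geq2}\psi(n)/\log^2n$ diverges, and only finitely many otherwise.
\end{Theo}

H. Jones \cite{Jo} extended this to simultaneous approximation, and other
regular sets of numerators and denominators are treated in
\cite[Chapter 6]{Ha3}. Baier and Ghosh \cite{BG} and Jiang \cite{Ji} considered
points on lines, with $\psi$ a power of $q$. For irregular sets of denominators
there is Harman's work \cite{Ha2} on prime values of $[\alpha a_n]$, which
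essentially covers functions $\psi$ with the values $0$ and $1$. To my
knowledge, the problem of finding the criterion for arbitrary $\psi$ has
remained open, even when $\psi$ is supported on the primes.

We solve this problem by inserting an upper bound sieve into a bilinear form in
which the denominators appear only as coefficients. Throughout, $\cP$ is a set
of primes with $\#\{p\in\cP:p\leq x\}\sim\eta x/\log x$ for some $\eta>0$, for
instance the set of all primes. For $\psi:\N\to[0,\infty)$ let $\cA_k(\psi)$ be
the set of $\alpha\in(0,\infty)^k$ for which
\[
\max_{1\leq i\leq k}|q\alpha_i-p_i|<\psi(q)
\]
has infinitely many solutions with $q\in\N$ and $p_1,\dots,p_k\in\cP$.

\begin{Theo}\label{Main}
Let $k\geq1$, and let $\psi:\N\to[0,\infty)$ be any bounded function. Then
$\cA_k(\psi)$ has full Lebesgue measure in $(0,\infty)^k$ if the series
\begin{equation}\label{series}
\sum_{q\geq2}\left(\frac{\psi(q)}{\log q}\right)^k
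\end{equation}
diverges, and measure zero if it converges.
\end{Theo}

In particular the counterexample of Duffin and Schaeffer has no analogue here.
For $k=1$ we can also describe what happens for unbounded $\psi$.

\begin{Theo}\label{Unbounded}
Let $\psi:\N\to[0,\infty)$ be arbitrary, and let $I_\psi$ be the set of
$x\geq2$ with $|x-q|<\psi(q)$ for some $q\in\N$. Then $\cA_1(\psi)$ has full
measure or measure zero according as
\[
\int_{I_\psi}\frac{dx}{\log x}
\]
diverges or converges.
\end{Theo}

The integral cannot be replaced by (\ref{series}). If, for each $n$, we put
$\psi=n$ on $n$ consecutive integers near $e^{n^3}$, and $\psi=0$ elsewhere, the
series diverges and the integral converges.

Taking $\psi$ to be supported on the primes, we remove the monotonicity from
the theorems of Harman and Jones.

\begin{Cor}\label{Two}
Let $\psi\geq0$ be any bounded function on the primes. For almost all
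$\alpha\in(0,\infty)^k$ the inequality $\max_i|q\alpha_i-p_i|<\psi(q)$ has
infinitely many solutions in primes $q,p_1,\dots,p_k$ if
$\sum_{q\ \mathrm{prime}}(\psi(q)/\log q)^k$ diverges, and only finitely many
otherwise.
\end{Cor}

When the denominators are prime, the numerators may in turn come from any set.

\begin{Cor}\label{Swap}
Let $\mathcal{B}$ be a set of integers $\geq2$, and let $\tau\geq0$. For almost
all $\beta>0$ the inequality $|p\beta-b|<p^{-\tau}$ has infinitely many
solutions with $p\in\cP$, $b\in\mathcal{B}$ if
$\sum_{b\in\mathcal{B}}1/(b^\tau\log b)$ diverges, and only finitely many
otherwise.
\end{Cor}

There is also a version for Hausdorff measures.

\begin{Cor}\label{Haus}
Let $0<s<k$, and suppose that $\theta(q)=q(\psi(q)/q)^{s/k}$ is bounded. The
$s$-dimensional Hausdorff measure of $\cA_k(\psi)$ is infinite if
$\sum_{q\geq2}(\theta(q)/\log q)^k$ diverges, and zero otherwise.
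\end{Cor}

As in Harman's work, we bound the overlaps of the approximation sets by a
sieve, and we meet an arithmetic factor like that of Pollington and Vaughan
\cite{PV}. Two difficulties arise for general $\psi$. First, if $\psi(q)$ is
close to $1/q$, two denominators of similar size produce too few pairs of
nearby fractions for a sieve to operate. We then have to average over
denominators about which nothing is known, and we do this by a theorem on the
determinant equation. Second, the arithmetic factor can be large whenever
$q/q'$ is very close to a fraction of small height. Exact equality is the
situation met in \cite{KM}, and the remaining pairs are counted in Proposition
\ref{Resonant}. The final step to full measure uses an idea of Beresnevich,
Hauke and Velani \cite{BHV}.

The proofs rest on three known estimates. The letters $p,p',\ell$ denote primes,
and $\lambda$ is Lebesgue measure.

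\begin{Lem}[Fundamental lemma]\label{Sieve}
Let $z\geq3$, and let $P$ be the product of the odd primes below $z$. There are
real numbers $\xi_d$, $d\mid P$, with the following properties.
\begin{enumerate}
\item $\xi_1=1$, $|\xi_d|\leq1$, and $\xi_d=0$ for $d>z^{20}$.
\item $\nu(n):=\sum_{d\mid(n,P)}\xi_d\geq0$ for every integer $n$.
\item If $\rho$ is multiplicative and $0\leq\rho(\ell)\leq2/\ell$ for
$\ell\mid P$, then
$\sum_{d\mid P}\xi_d\rho(d)\ll\prod_{\ell\mid P}(1-\rho(\ell))$, with an
absolute constant.
\end{enumerate}
\end{Lem}

These are the upper bound $\beta$-sieve weights of dimension $2$, see
\cite[Lemma 6.8]{FI}.

\begin{Lem}[Hauke-Treuer, Vazquez, Walker]\label{GCD}
Let $w:\N\to[0,\infty)$ have finite support. Then
\[
\sum_{\max(q'w(q),\,qw(q'))\leq(q,q')}
\frac{w(q)\varphi(q)}{q}\,\frac{w(q')\varphi(q')}{q'}
\ll\left(\sum_q\frac{w(q)\varphi(q)}{q}\right)^{3/2}.
\]
\end{Lem}

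This is the case $f=g=\varphi$, $C=0$, $\varepsilon=1/4$ of
\cite[Theorem 1.7]{HVW}, which builds on \cite{KM} and on work of Green and
Walker \cite{GW}.

\begin{Lem}[Bettin, Chandee]\label{Det}
Let $F$ be smooth with compact support in $(0,\infty)$. Let
$M_1,M_2,N_1,N_2\geq1$ satisfy $M_1N_2=M_2N_1$, let $\cN_i$ be any set of
integers in $[N_i/2,N_i]$, and let $h\neq0$ be an integer. Then
\begin{multline*}
\sum_{n_1\in\cN_1,\,n_2\in\cN_2}\ \sum_{m_1n_2-m_2n_1=h}
F\Big(\frac{m_1}{M_1}\Big)F\Big(\frac{m_2}{M_2}\Big)\\
=\sum_{\substack{n_1\in\cN_1,\,n_2\in\cN_2\\(n_1,n_2)\mid h}}
\frac{(n_1,n_2)}{n_1n_2}\int_\R
F\Big(\frac{x+h}{M_1n_2}\Big)F\Big(\frac{x}{M_2n_1}\Big)\,dx\\
+O_{F,\epsilon}\Big((|\cN_1||\cN_2|)^{1/2}(N_1+N_2)^{19/20+\epsilon}
(M_1M_2)^\epsilon\Big).
\end{multline*}
\end{Lem}

This follows from \cite[Corollary 1]{BC} by splitting $F$ into finitely many
smooth pieces with dyadic supports. The first estimate of this kind is due to
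Duke, Friedlander and Iwaniec \cite{DFI}.

We shall apply the sieve along lines in $\Z^2$. For $d_1,d_2\mid P$ put
$\xi(d_1,d_2)=\mu(d_1)\mu(d_2)\mu(d)\xi_d$, where $d=[d_1,d_2]$. Since
$1_{\ell\mid aa'}=1_{\ell\mid a}+1_{\ell\mid a'}-1_{\ell\mid a}1_{\ell\mid a'}$,
we have
\begin{equation}\label{split}
\nu(aa')=\sum_{d_1\mid(a,P),\ d_2\mid(a',P)}\xi(d_1,d_2).
\end{equation}
Let $u,v$ be coprime positive integers, and let $h\neq0$ be coprime to $uv$. The
solutions of $av-a'u=h$ are $(a,a')=(a_0+tu,a_0'+tv)$, $t\in\Z$. We write
$G(h;u,v)\geq0$ for the mean value of the periodic function
$t\mapsto\nu(aa')$, and we put
\[
\Pi(n,Y)=\prod_{\ell\mid n,\ \ell>Y}\Big(1-\frac1\ell\Big)^{-1}.
\]

\begin{Prop}\label{Lines}
With this notation the following hold.
\begin{enumerate}
\item The sum of $\nu(aa')$ over all $t$ in an interval of length $T$ equals
$TG(h;u,v)+O(z^{40})$.
\item We have
\[
G(h;u,v)=\sum_{\substack{d_1,d_2\mid P\\(d_1v,d_2u)\mid h}}
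\xi(d_1,d_2)\frac{(d_1v,d_2u)}{d_1d_2}.
\]
\item For every $Y>0$ we have
\[
\sum_{0<|h|\leq Y,\ (h,uv)=1}G(h;u,v)\ll\frac{Y}{\log^2z}\,\Pi(uv,Y).
\]
\end{enumerate}
\end{Prop}
{\em Proof:}
Let $\rho(d)$ be the proportion of residues $t\bmod d$ with $d\mid aa'$. Then
$\rho$ is multiplicative and $G(h;u,v)=\sum_d\xi_d\rho(d)$. An interval of
length $T$ contains $T\rho(d)+O(d)$ such $t$, which gives the first claim.

The equation $m_1d_1v-m_2d_2u=h$ is soluble precisely when
$e=(d_1v,d_2u)$ divides $h$. In that case $a=d_1m_1$ runs through one class
modulo $d_1d_2u/e$, while on the whole line $a$ runs through one class modulo
$u$. Hence the $t$ with $d_1\mid a$ and $d_2\mid a'$ have density $e/(d_1d_2)$,
and the second claim follows from (\ref{split}).

If $\ell\mid u$, then $\ell$ never divides $a$, and it divides $a'$ for one
class of $t$; similarly if $\ell\mid v$. If $\ell\nmid uv$, each of $a,a'$ is
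divisible by $\ell$ for one class of $t$, and the two classes coincide precisely
when $\ell\mid h$. So $\rho(\ell)=1/\ell$ for $\ell\mid huv$, and
$\rho(\ell)=2/\ell$ otherwise. Lemma \ref{Sieve} gives
\[
G(h;u,v)\ll\frac1{\log^2z}\,\frac{|h|}{\varphi(|h|)}\,\frac{uv}{\varphi(uv)}.
\]
The standard upper bound for sums of non-negative multiplicative functions
\cite[Theorem 01]{HT} shows that
\[
\sum_{1\leq h\leq Y,\ (h,uv)=1}\frac{h}{\varphi(h)}
\ll Y\prod_{\ell\mid uv,\ \ell\leq Y}\Big(1-\frac1\ell\Big),
\]
and the third claim follows. \qed

\medskip
For large $q$ and $n\leq q^5$ we have
\begin{equation}\label{Pi}
\Pi(n,Y)\ll\log\log q\ \text{ for all }Y,\qquad
\Pi(n,Y)\ll1\ \text{ for }Y\geq(\log q)^{1/10}.
\end{equation}
Indeed, Mertens' theorem accounts for the primes up to $\log q$, and $n$ has only
$O(\log q)$ larger prime factors. The next proposition deals with those pairs of
denominators for which we cannot use the second bound.

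\begin{Prop}\label{Resonant}
Let $X$ be large, $L=\log X$ and $1\leq J\leq L$. Let $w$ be supported on
integers in $[X,X^8]$, with $q^{-2}\leq w(q)\leq1$ on its support, and put
$W=\sum_qw(q)$. Let $\mathcal{R}$ be the set of pairs $q<q'$ in the support for
which there are coprime positive integers $u,v$ with
\[
|uq'-vq|\leq J,\qquad vw(q)\leq J,\qquad uw(q')\leq J.
\]
Then
\[
\sum_{(q,q')\in\mathcal{R}}w(q)w(q')\ll J^2(\log L)^2\big(W+W^{3/2}\big).
\]
\end{Prop}
{\em Proof:}
Choose $u,v$ for each pair and put $j=uq'-vq$. If $j=0$, then $u=q/(q,q')$ and
$v=q'/(q,q')$, so Lemma \ref{GCD} applies to $w/J$. As $q/\varphi(q)\ll\log L$,
these pairs contribute $O(J^{1/2}(\log L)^2W^{3/2})$.

From now on let $j\neq0$. We have $v\leq J/w(q)\leq X^{17}$. Moreover
$u\leq v$, since $u>v$ would give $j>q>J$. Given $q'$ and $v$, the congruence
$uq'\equiv j\pmod v$ forces $\gamma=(q',v)$ to divide $j$. There are at most
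$2J/\gamma$ such $j$, and each gives $\gamma$ values of $u$. Therefore
\begin{equation}\label{few}
\text{given $q'$ and $v$, there are at most $2J$ possible values of $q$.}
\end{equation}
In the same way, given $q$ and $u$, any $u$ consecutive values of $v$ yield at
most $2J$ values of $q'$. We put $K=\exp(5\log^2L)$ and distinguish three cases.

Suppose first that $w(q')\leq w(q)/K$. Fix $q$ and put $V=J/w(q)$. The number of
possible $q'$ is
\[
\ll\sum_{u\leq V}\frac{JV}{u}\ll\frac{J^2L}{w(q)},
\]
so the sum of $w(q')$ over them is $\ll J^2L/K\ll J^2$. This case contributes
$O(J^2W)$.

Suppose next that $w(q)/K<w(q')\leq Kw(q)$, and fix $q'$. Then
$v\leq JK/w(q')$ and $w(q)\leq\min(J/v,Kw(q'))$. By (\ref{few}), the sum of
$w(q)$ is at most
\[
2J\sum_{v\leq JK/w(q')}\min\Big(\frac Jv,\,Kw(q')\Big)\ll J^2\log K.
\]
This case contributes $O(J^2(\log L)^2W)$.

Finally suppose that $w(q)<w(q')/K$, and again fix $q'$. Let $\Omega(v)$ be the
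number of prime factors of $v$, counted with multiplicity. By (\ref{few}), the
sum of $w(q)$ over the pairs with $\Omega(v)>4\log L$ is at most
\[
2J^2\Big(\frac32\Big)^{-4\log L}\sum_{v\leq X^{17}}\frac{(3/2)^{\Omega(v)}}{v}
\ll J^2L^{3/2-4\log(3/2)}\ll J^2.
\]
For the other pairs we first choose $u$ and $j$, in at most $2J^2/w(q')$ ways.
The positive integer $uq'-j=vq$ is at most $X^{25}$, so it has at most $37L$
distinct prime factors. Hence it has at most $(1+37L)^{4\log L}\leq K$ divisors
$v$ with $\Omega(v)\leq4\log L$. Each of them determines $q$, and
$w(q)<w(q')/K$. So the sum of $w(q)$ is at most $2J^2$, and the third case
contributes $O(J^2W)$. \qed

\medskip
We turn to Theorem \ref{Main}. It suffices to consider $\alpha$ in a cube
$[1/B,B]^k$ with $B\geq2$. Implied constants may now depend on $B$ and $k$. For
large $q$, the points of the cube which have an approximation with denominator
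$q$ form a set of measure $O(m(q))$, where
\[
m(q)=\left(\frac{\psi(q)}{\log q}\right)^k.
\]
So the convergence part follows from the Borel--Cantelli lemma.

Assume that (\ref{series}) diverges, and put $c=1/200$. We may replace $\psi$ by
any smaller function for which the series still diverges. We multiply $\psi$ by
a small constant, round $\psi(q)/q$ down to a power of $2$, and discard the $q$
with $\psi(q)^k<q^{-1-c}$. Thus on the support of $\psi$ we may assume that
\begin{equation}\label{normal}
\psi(q)\leq\frac1{5B},\qquad\psi(q)^k\geq q^{-1-c},\qquad
\delta(q):=\frac{\psi(q)}{q}\ \text{ is a power of }2.
\end{equation}
Call $p\in\cP$ admissible for $q$ if $q/B\leq p\leq Bq$ and $p\nmid q$. Let $E_q$
be the union of the disjoint intervals $|x-p/q|<\delta(q)$ over all admissible
$p$. We have to show that almost every point of the cube lies in infinitely many
of the Cartesian powers $E_q^k$.

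Let $q_0$ be large, and let $\cS$ be a finite set of integers $q\geq q_0$ in the
support of $\psi$, with $m:=\sum_{q\in\cS}m(q)\leq1$. Our main task is to prove
that
\begin{equation}\label{overlap}
\sum_{\substack{q,q'\in\cS\\q<q'}}\lambda(E_q\cap E_{q'})^k
\ll m^2+(\log q_0)^{-1/4}.
\end{equation}

Call a pair $q<q'$ in $\cS$ exceptional if $q'\leq q^4$ and there are coprime
positive integers $u,v$ with
\[
\max\big(|uq'-vq|,\ v\psi(q),\ u\psi(q')\big)\leq(\log q)^{1/10}.
\]
Put $R(q,q')=R(q',q)=\log\log q$ for exceptional pairs, and $R=1$ for all other
pairs. We claim that
\begin{equation}\label{Rsum}
\sum_{\substack{q,q'\in\cS\\q<q'}}m(q)m(q')R(q,q')^k\ll m^2+(\log q_0)^{-1/4}.
\end{equation}
To see this, let $X\geq q_0$ and $L=\log X$. Apply Proposition \ref{Resonant}
with $J=(2L)^{1/10}$ and with $w=\psi^k$ on $\cS\cap[X,X^8]$. We have
$W\leq(8L)^k$. Since $w\leq\psi$, every exceptional pair with $X\leq q<X^2$
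belongs to $\mathcal{R}$. These pairs therefore contribute
\[
\ll L^{-2k}(\log L)^{k+2}L^{1/5}L^{3k/2}\ll L^{-1/4}.
\]
Summing over $X=q_0^{2^i}$, $i\geq0$, we obtain (\ref{Rsum}).

For $q\neq q'$ in $\cS$ put
\[
\Delta=2qq'\max(\delta(q),\delta(q'))=2\max(q'\psi(q),q\psi(q')).
\]
Let $N(q,q')$ be the number of pairs $(p,p')$, admissible for $q$ and $q'$
respectively, with $|pq'-p'q|\leq\Delta$. Two of our intervals can meet only if
their numerators form such a pair. Hence
\begin{equation}\label{count}
\lambda(E_q\cap E_{q'})\leq2\min(\delta(q),\delta(q'))N(q,q')
=\frac{4\psi(q)\psi(q')}{\Delta}N(q,q').
\end{equation}
Let $q<q'$. We first show that
\begin{equation}\label{single}
N(q,q')\ll\frac{\Delta\,R(q,q')}{\log q\log q'}\qquad\text{if }\Delta>q^c.
\end{equation}

{\em The range $\Delta\geq q^2$.} There are $O(q/\log q)$ choices for $p$, and
each confines $p'$ to an interval of length $2\Delta/q$. We have
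$\Delta/q\geq q$, and $\Delta/q\geq q'/q^3$ by (\ref{normal}). Hence
$\Delta/q\geq(q')^{1/4}$. By the Brun--Titchmarsh inequality the interval
contains $O(\Delta/(q\log q'))$ primes, and (\ref{single}) follows.

{\em The range $q^c<\Delta<q^2$.} Here $q'\leq\Delta/\psi(q)\leq q^4$. By
Dirichlet's theorem there are coprime integers $u,v$ with
\[
1\leq u\leq q/\sqrt\Delta,\qquad j:=uq'-vq,\qquad|j|<\sqrt\Delta.
\]
As $|j|<q$, we have $0<v\leq2uq'/q\leq2q'/\sqrt\Delta$. Take a pair $(p,p')$
counted by $N(q,q')$, and put $h=pv-p'u$. Since $q$ is large, $p>u$ and $p'>v$,
so that $(h,uv)=1$. If $h=0$, then $u=v=1$, $p=p'$ and $q'=q+j<2q$. This is
impossible, for it would give
\[
\frac qB\leq|pq'-pq|\leq\Delta\leq\frac{2q'}{5B}<\frac qB.
\]
From the identity $qh=u(pq'-p'q)-pj$ we therefore get
\[
0<|h|\leq Y:=\frac{u\Delta}{q}+B|j|\leq2B\sqrt\Delta.
\]
Fix $h$. When the parameter $t$ on the line $av-a'u=h$ increases by $1$, the
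number $a$ increases by $u$, and $aq'-a'q$ increases by $j$. So the relevant $t$
lie in an interval of length $Bq/u$ and, if $j\neq0$, in one of length
$2\Delta/|j|$. One of the two terms of $Y$ is at least $Y/2$. In either case $t$
lies in an interval of length
\[
T=4B\Delta/Y\geq2\sqrt\Delta>q^{c/2}.
\]
Take $z=q^{c/100}$. Then $\nu(pp')=1$ and $z^{40}\ll T/\log^2q$. Parts (1) and
(3) of Proposition \ref{Lines} give
\[
N(q,q')\ll\frac{TY}{\log^2q}\,\Pi(uv,Y)
\ll\frac{\Delta}{\log q\log q'}\,\Pi(uv,Y).
\]
Now $uv\leq q^5$, and
\[
|j|\leq Y,\qquad u\psi(q')\leq\frac{u\Delta}{2q}\leq Y,\qquad
v\psi(q)\leq\frac{2uq'}{q}\cdot\frac{\Delta}{2q'}\leq Y.
\]
So the pair is exceptional if $Y\leq(\log q)^{1/10}$. By (\ref{Pi}) we have
$\Pi(uv,Y)\ll R(q,q')$, and (\ref{single}) is proved.

By (\ref{Rsum}), (\ref{count}) and (\ref{single}), the pairs with $\Delta>q^c$
make an acceptable contribution to (\ref{overlap}). If $k\geq2$ there are no
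others, because then $\Delta\geq q\psi(q)\geq q^{(1-c)/2}$.

{\em The range $\Delta\leq q^c$.} Now $k=1$, and (\ref{normal}) gives
$q'\leq q^{1+2c}$. Divide $\cS$ into the classes
\[
\cS(Q,\delta)=\{q\in\cS:Q<q\leq2Q,\ \delta(q)=\delta\},
\]
where $Q$ and $\delta$ are powers of $2$. Consider classes
$\cS_1=\cS(Q,\delta)$ and $\cS_2=\cS(Q',\delta')$ whose product contains a pair
$q<q'$ with $\Delta\leq q^c$. For each $Q$ there are $O(\log^3Q)$ such pairs of
classes. Put $H=8QQ'\max(\delta,\delta')$. Then $H/4\leq\Delta\leq H$ throughout
$\cS_1\times\cS_2$, and
\begin{equation}\label{sizes}
Q\leq Q'\ll Q^{1+2c},\qquad H\ll Q^c,\qquad
\min(\delta,\delta')\leq\frac{H}{QQ'}.
\end{equation}

Let $(p,p')$ be counted by $N(q,q')$, where $q\in\cS_1$, $q'\in\cS_2$ and
$q\neq q'$. Write $g=(q,q')$, $q=gr$, $q'=gr'$ and $h=pr'-p'r$. Since
$p\nmid r$ and $p'\nmid r'$, we have $(h,rr')=1$. In particular $h\neq0$, as
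$rr'>1$. Also $|h|\leq H/g$. Fix a smooth $F\geq0$ with compact support in
$(0,\infty)$ such that $F\geq1$ on $[1/B,2B]$, and take $z=Q^{c/100}$. Since
$\nu\geq0$ and $\nu(pp')=1$, we obtain
\begin{equation}\label{bilinear}
\sum_{\substack{q\in\cS_1,\,q'\in\cS_2\\q\neq q'}}N(q,q')\leq
\sum_{\substack{g\geq1\\0<|h|\leq H/g}}\
\sum_{\substack{gr\in\cS_1,\ gr'\in\cS_2\\(r,h)=(r',h)=1}}\
\sum_{ar'-a'r=h}F\Big(\frac aQ\Big)F\Big(\frac{a'}{Q'}\Big)\nu(aa').
\end{equation}
For fixed $g$ and $h$, the conditions on $r$ and on $r'$ are now independent of
each other. We expand $\nu(aa')$ by (\ref{split}), fix $d_1,d_2\leq z^{20}$, and
put
\[
a=d_1m_1,\qquad a'=d_2m_2,\qquad n_1=d_2r,\qquad n_2=d_1r'.
\]
The equation becomes $m_1n_2-m_2n_1=h$, and Lemma \ref{Det} applies with
\[
M_1=\frac Q{d_1},\qquad M_2=\frac{Q'}{d_2},\qquad N_1=\frac{2d_2Q}{g},\qquad
N_2=\frac{2d_1Q'}{g}.
\]

Each application has error $O(z^{20}(Q')^{39/20+3\epsilon})$, and there are
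$O(H^2z^{40})$ choices of $g,h,d_1,d_2$. After multiplication by the weight
$2\min(\delta,\delta')$ from (\ref{count}), the errors total
\[
\ll H^3z^{60}Q^{-1}(Q')^{19/20+3\epsilon}
\ll Q^{-1/20+11c/2+4\epsilon}\ll Q^{-1/50},
\]
by (\ref{sizes}), for small $\epsilon$.

In the main term the condition $(n_1,n_2)\mid h$ forces $(r,r')=1$, because $r$
is coprime to $h$. Thus $g$ is the greatest common divisor of $q=gr$ and
$q'=gr'$, and $q\neq q'$ since $g\leq H<Q$. The integral does not depend on
$d_1,d_2$. By part (2) of Proposition \ref{Lines}, the sum over $d_1,d_2$ of the
main terms belonging to $g,h,r,r'$ is
\[
\frac{G(h;r,r')}{rr'}\int_\R F\Big(\frac{x+h}{Qr'}\Big)F\Big(\frac{x}{Q'r}\Big)
\,dx\ll\frac{Q'}{r'}\,G(h;r,r')\ll g\,G(h;r,r').
\]
We sum over $h$ by part (3), and use
$H\min(\delta,\delta')\leq8\psi(q)\psi(q')$. The weighted main term belonging to
the pair $q,q'$ is then
\[
\ll\min(\delta,\delta')\frac{H}{\log^2Q}\,\Pi(rr',H/g)
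\ll m(q)m(q')\,\Pi(rr',H/g).
\]
The numbers $r'\psi(q)$ and $r\psi(q')$ are at most $\Delta/g\leq H/g$, and
$rq'-r'q=0$. Hence the pair is exceptional if
$H/g\leq(\log\min(q,q'))^{1/10}$, and (\ref{Pi}) gives
$\Pi(rr',H/g)\ll R(q,q')$. Altogether,
\[
\sum_{\substack{q\in\cS_1,\,q'\in\cS_2\\q\neq q'}}\lambda(E_q\cap E_{q'})\ll
\sum_{\substack{q\in\cS_1,\,q'\in\cS_2\\q\neq q'}}m(q)m(q')R(q,q')+Q^{-1/50}.
\]
We sum over the pairs of classes. Each ordered pair $(q,q')$ occurs at most
once, and the error terms add up to $O(q_0^{-1/60})$. By (\ref{Rsum}) this
completes the proof of (\ref{overlap}).

To deduce full measure we use sets $\cS$ of small total weight, as in
\cite{BHV}. If $I\subset[1/B,B]$ is a fixed interval, the density assumption on
$\cP$ shows that
\begin{equation}\label{first}
\lambda(E_q\cap I)\geq\eta\,\lambda(I)\frac{\psi(q)}{\log q}
\end{equation}
for all large $q$. Fix $q_1$, and let $Z$ be the set of points of the cube lying
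in no $E_q^k$ with $q\geq q_1$. Let $0<m_0<1/2$ and $\epsilon>0$. Choose a finite
union $U$ of disjoint boxes in the cube which differs from $Z$ by a set of
measure less than $\epsilon$. Since $m(q)\to0$ and $\sum m(q)=\infty$, for every
large $q_0\geq q_1$ we can choose $\cS$ with $m_0\leq m\leq2m_0$. Let $f$ be the
sum of the indicator functions of the sets $E_q^k$, $q\in\cS$. It vanishes on
$Z$, and $f\leq1+f(f-1)$ everywhere. By (\ref{first}) and (\ref{overlap}),
\[
\eta^km_0\lambda(U)\leq\int_Uf\leq\lambda(U\setminus Z)+\int f(f-1)
\leq\epsilon+O\big(m_0^2+(\log q_0)^{-1/4}\big).
\]
Letting first $q_0\to\infty$ and then $\epsilon\to0$, we find that
$\eta^k\lambda(Z)\ll m_0$. As $m_0$ is arbitrary, $\lambda(Z)=0$. This holds for
every $q_1$, and Theorem \ref{Main} follows.

For Theorem \ref{Unbounded} we may assume that $\psi(q)=o(q)$. Otherwise the
integral diverges, and every $\alpha>0$ lies in $\cA_1(\psi)$ by the density of
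$\cP$. Cassels' lemma \cite{Cas} says that the limsup set of a sequence of
intervals with lengths tending to $0$ changes only by a null set when each
interval is scaled about its centre by a fixed factor. So $\cA_1(C\psi)$ and
$\cA_1(\psi)$ differ by a null set for every $C>0$.

Put $\psi^*(n)=1$ if $|n-q|<\psi(q)$ for some $q$ with $\psi(q)\geq1$, and
$\psi^*(n)=\psi(n)$ otherwise. Then $\psi^*\leq1$. Every $x\in I_\psi$ satisfies
$|x-n|<\psi^*(n)$ for some $n$. Indeed, if $|x-q|<\psi(q)$, we take the integer
between $q$ and $x$ closest to $x$ when $\psi(q)\geq1$, and $n=q$ otherwise.
Conversely, for $n\geq3$ the set $I_\psi$ contains an interval of length
$\psi^*(n)/2$ with endpoint $n$. Hence the integral converges precisely when
$\sum\psi^*(n)/\log n$ does. On $[1/B,B]$ we have
\[
\cA_1(\psi/B)\subset\cA_1(B\psi^*),\qquad\cA_1(\psi^*)\subset\cA_1((1+B)\psi).
\]
For the first inclusion, note that $|q\alpha-p|<\psi(q)/B$ implies
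$p/\alpha\in I_\psi$ for large $p$. For the second, note that $|n\alpha-p|<1$,
$|n-q|<\psi(q)$ and $\psi(q)\geq1$ imply $|q\alpha-p|<(1+B)\psi(q)$. Theorem
\ref{Main}, applied to $B\psi^*$ and $\psi^*$, now gives the result.

Corollary \ref{Two} is a special case of Theorem \ref{Main}. For Corollary
\ref{Swap} put $\alpha=1/\beta$, and let $\psi(b)=b^{-\tau}$ on $\mathcal{B}$
and $\psi=0$ elsewhere. The inequality becomes
$|b\alpha-p|<\alpha p^{-\tau}$, and its solutions satisfy $p\asymp b$. So on
$[1/B,B]$ the set in question lies between $\cA_1(\psi/C)$ and $\cA_1(C\psi)$
for some $C=C(B,\tau)$, and Theorem \ref{Main} applies to both.

In Corollary \ref{Haus}, the points of $[1/B,B]^k$ approximated with denominator
$q$ are covered by $O((q/\log q)^k)$ cubes of side $2\psi(q)/q$. As
$(q/\log q)^k(\psi(q)/q)^s=(\theta(q)/\log q)^k$, this settles the case of
convergence. For divergence we use the mass transference principle of
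Beresnevich and Velani \cite{BV}. It states that the limsup set of a sequence of
balls with radii $r_i\to0$ has infinite $s$-dimensional measure, provided that
the concentric balls of radii $r_i^{s/k}$ have a limsup set of full Lebesgue
measure in some cube. We take the balls, in the maximum norm, with centres
$(p_1/q,\dots,p_k/q)\in[1/2,2]^k$ and radii $\psi(q)/q$. The enlarged radii are
$\theta(q)/q$, so the hypothesis holds by Theorem \ref{Main} applied to
$\theta$.

\end{document}
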